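\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Trimming hypergraphs is hard\\ (even with infinitely many forbidden subgraphs)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\rem}{\mathrm{Rem}}
\newcommand{\Lfix}{\Lambda_{\mathrm{fix}}}
\newcommand{\Lopt}{\Lambda_{\mathrm{opt}}}
\newcommand{\Lon}{\Lambda_{\mathrm{on}}}

\begin{document}
\maketitle

\begin{abstract}
For a family $\F$ of $k$-uniform hypergraphs, let $\rem_{\F}(G)$ be the least number of edges one has to delete from $G$ in order to destroy all copies of members of $\F$. Alon, Shapira and Sudakov showed that for graphs, if no member of $\F$ is bipartite, then approximating $\rem_{\F}(G)$ within $n^{2-\delta}$ is NP-hard for every $\delta>0$. In 2007, Ailon and Alon conjectured that this extends to hypergraphs. Gishboliner, Levanzov and Shapira confirmed the conjecture for finite families.

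In this paper we prove the conjecture in full: for every $k$ and every nonempty family $\F$ with no $k$-partite member, it is NP-hard to approximate $\rem_{\F}(G)$ within $n^{k-\delta}$. This determines, for every monotone hypergraph property, whether an approximation of this quality can be computed efficiently. We cast our reduction in a form that Gishboliner, Levanzov and Shapira introduced for forbidden trees, where hardness is deduced from a description of the extremal graphs. Since hypergraph Tur\'an problems are out of reach, we construct for each family a weighted extremal problem that can be solved exactly, and whose optimal solutions encode exact covers.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background on hypergraph modification problems}

In an edge-deletion problem we fix a property, and ask how many edges must be removed from an input so that the property holds. Yannakakis \cite{Y} asked in 1981 for hardness results that apply to whole classes of such problems. A natural class to consider is that of the {\em monotone} properties, those preserved by passing to a subgraph. Each of them is the property of being $\F$-free for some family $\F$, and we write $\rem_{\F}(G)$ for the corresponding number of deletions. It is important to allow $\F$ to be infinite, since even bipartiteness cannot be described by finitely many forbidden subgraphs.

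For graphs, a great deal is known. Alon, Shapira and Sudakov \cite{ASS} proved that if $\F$ has no bipartite member, then for every $\delta>0$ it is NP-hard to approximate $\rem_{\F}(G)$ within an additive error of $v(G)^{2-\delta}$. Their theorem covers all such families, finite or not. When a single graph is forbidden, the complexity of exact computation was determined by Gishboliner, Levanzov and Shapira \cite{GLS1} for forests, and by Gishboliner and Honest \cite{GH} for graphs with a cycle.

Our subject is the corresponding question for $k$-uniform hypergraphs, or {\em $k$-graphs}. A $k$-graph is {\em $k$-partite} if its vertices can be split into $k$ classes so that each edge has one vertex in each class. Ailon and Alon \cite{AA} conjectured that the theorem of \cite{ASS} has the following extension; see also \cite{GLS2}.

\begin{conjecture}[Ailon--Alon]\label{conj:AA}
Let $\F$ be a nonempty family of $k$-graphs, none of which is $k$-partite. Then for every $\delta>0$ it is NP-hard to approximate $\rem_{\F}(G)$ within an additive error of $v(G)^{k-\delta}$.
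\end{conjecture}

Gishboliner, Levanzov and Shapira \cite{GLS2} proved Conjecture \ref{conj:AA} when $\F$ is finite. To the best of our knowledge, the general case has remained open for every $k\geq 3$. We settle it here by a different method.

\subsection{Background on the extremal approach}\label{subsec:extremal}

The hardness result of \cite{GLS1} for trees rests on an extremal theorem. Let $T$ be a $t$-vertex tree of diameter at most $4$ other than a star. It is shown there that among $n$-vertex $T$-free graphs, only disjoint unions of copies of $K_{t-1}$ have as many as $(t-2)n/2$ edges. An input graph therefore has a $T$-free subgraph of this size precisely when it has a $K_{t-1}$-factor, which is NP-hard to decide. The remaining trees are handled by padding: every vertex receives so many pendant edges that no optimal solution can afford to get rid of them.

We cast our reduction in the form of the first step. We will use weights to make certain edges undeletable, and we will show that an extremal bound is attained only if an exact cover exists. The obstacle is that the extremal $\F$-free $k$-graphs are unknown even when $\F$ consists of a single clique. We get around it by letting the extremal problem depend on $\F$. This requires some definitions.

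From now on we fix $k\geq 2$ and a nonempty family $\F$ of $k$-graphs with no $k$-partite member. A {\em homomorphism} of $k$-graphs is a map between their vertex sets which sends edges to edges. Call a $k$-graph {\em good} if no member of $\F$ has a homomorphism to it. Good $k$-graphs are $\F$-free, and anything that has a homomorphism to a good $k$-graph is good.

\begin{definition}\label{def:safe}
A {\em frame} is a pair $(Q,\B)$, where $Q$ is a finite set and $\B$ is a family of $(k-2)$-subsets of $Q$. A {\em pattern} is a $k$-graph $P$ with $Q\subseteq V(P)$ in which every edge has at most two vertices in $W(P):=V(P)\setminus Q$. For $L\geq 1$, the $k$-graph $P[L]$ has vertex set $Q\cup (W(P)\times[L])$ and the following edges.
\begin{itemize}
\item All {\em copies} of edges of $P$. A copy of $e$ is obtained by replacing each $x\in e\setminus Q$ with some $(x,i)$.
\item All {\em background edges}, namely the sets $\{p,p'\}\cup h$ with $h\in\B$ and $p,p'$ distinct vertices outside $Q$.
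\end{itemize}
The pattern $P$ is {\em safe} if $P[L]$ is good for every $L$.
\end{definition}

For a $(k-2)$-set $g\subseteq Q$ and distinct $x,y\notin Q$, we refer to $\{x,y\}\cup g$ as the {\em $g$-edge} $xy$. Our extremal problem is posed on the following small patterns.

\begin{definition}\label{def:switch}
A {\em switch} consists of a frame $(Q,\B)$, a pattern $J$, a $(k-2)$-set $g\subseteq Q$ with $g\notin\B$, disjoint families $\Lfix,\Lopt$ of $(k-1)$-subsets of $V(J)$, a subfamily $\Lon\subseteq\Lopt$, and two functions $\omega_2,\omega_3$ from $\Lopt$ to the positive integers. Each member of $\Lfix\cup\Lopt$ has at most one vertex outside $Q$, and no member of $\Lopt$ has the form $\{v\}\cup h$ with $v\notin Q$ and $h\in\B$.

Given a set $C$ of $r\in\{2,3\}$ new vertices, called {\em variables}, the {\em cell} $\Sigma_C$ is the pattern on $V(J)\cup C$ with the following edges.
\begin{itemize}
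\item {\em Fixed} edges: those of $J$, and $\{x\}\cup\lambda$ for $x\in C$ and $\lambda\in\Lfix$.
\item {\em Optional} edges: $\{x\}\cup\lambda$, of weight $\omega_r(\lambda)$, for $x\in C$ and $\lambda\in\Lopt$; and the $g$-edges between variables, of weight $2$.
\end{itemize}
A {\em trimming} of the cell is a subgraph containing all fixed edges. Its {\em weight} is the total weight of its optional edges. A variable $x$ is {\em on} in a subgraph if the subgraph contains $\{x\}\cup\lambda$ for all $\lambda\in\Lon$. A trimming is {\em extremal} if it is safe and has the largest weight among safe trimmings.
\end{definition}

\subsection{Our main results}

By a {\em system} we mean a family $\X$ of sets of size $2$ or $3$, any two of which share at most one element. A set $A$ is an {\em exact cover} of $\X$ if $|A\cap C|=1$ for all $C\in\X$. Our extremal result describes the best trimmings of a cell, and shows that they can be combined across many cells.

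\begin{theorem}\label{thm:extremal}
There is a switch with the following two properties.
\begin{enumerate}
\item In every extremal trimming of a cell, exactly one variable is on.
\item If a system $\X$ has an exact cover, then $\bigcup_{C\in\X}\Sigma_C$ has a safe subgraph whose intersection with every cell $\Sigma_C$, $C\in\X$, is an extremal trimming.
\end{enumerate}
\end{theorem}

In Item 2, all cells share the same copy of $J$. From Theorem \ref{thm:extremal} we obtain our hardness result.

\begin{theorem}\label{thm:hard}
There is $c=c(\F)>0$ such that for every $\delta>0$, it is NP-hard to approximate $\rem_{\F}(G)$ within an additive error of $c\cdot e(G)$, even for inputs with $e(G)\geq v(G)^{k-\delta}$.
\end{theorem}

Conjecture \ref{conj:AA} follows by applying Theorem \ref{thm:hard} with $\delta/2$, since $v(G)^{k-\delta}\leq c\cdot v(G)^{k-\delta/2}$ for all large inputs. The theorem also shows that $\rem_{\F}(G)$ is NP-hard to approximate within a factor of $1+c$.

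If a $k$-partite $k$-graph is forbidden, then by a theorem of Erd\H{o}s (Lemma \ref{lem:erdos} below) every solution keeps only $O(v(G)^{k-\zeta})$ edges for some $\zeta>0$, so $e(G)$ itself is a good estimate for the number of deletions. We thus have a complete classification.

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal{H}$ be a nonempty family of $k$-graphs, each with at least one edge. If $\mathcal{H}$ has a $k$-partite member, then for some $\delta>0$ one can approximate $\rem_{\mathcal{H}}(G)$ within $v(G)^{k-\delta}$ in polynomial time. Otherwise, this task is NP-hard for every $\delta>0$.
\end{corollary}

\subsection{Comparison to previous results}

The proof of \cite{ASS} uses a strengthening of Tur\'an's theorem, for which no hypergraph analogue is available. The proof of \cite{GLS2} avoids Tur\'an-type results. It works with the core of a forbidden $k$-graph, and shows that it is hard to destroy the copies of this core in inputs that map homomorphically to it. To treat a family in this way, one wants a member that is minimal in the homomorphism order, so that destroying its copies takes care of all other members. An infinite family need not have such a member, as the odd cycles show. We instead certify every intended solution by a homomorphism to a $k$-graph that is already known to be good, and use only finitely many forbidden subgraphs to rule out the unintended ones.

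Let us explain where the difference between $k=2$ and $k\geq3$ lies. Take the largest good clique and duplicate one of its vertices, as in Zykov's symmetrization \cite{Z}. For graphs, one edge between the two twins produces a larger clique, and this single conflict is enough for a reduction. For $k\geq 3$ many edges through the twins are missing, and a solution may keep almost all of them. We add these edges one type at a time and stop at the first failure. The types added earlier become the undeletable background $\B$, and the type that fails is $g$. A second difficulty is that a variable may keep only part of the edges meant to turn it on. We exclude this by giving it a competing edge which conflicts with {\em each} of those edges and weighs about as much as all of them together.

Two further ingredients come from earlier work. The use of blow-ups to magnify the error term appears in \cite{AA,ASS,GLS2}, and the analysis of a blow-up through a random transversal appears, for instance, in \cite{GLS2,CHLMX}.

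\paragraph{Paper overview:} Section \ref{sec:derive} deduces Theorem \ref{thm:hard} from Theorem \ref{thm:extremal}, and Section \ref{sec:extremal} proves Theorem \ref{thm:extremal}. The padding lemma, which converts weighted instances into unweighted ones, is proved in Section \ref{sec:weights}. We end with some remarks and questions in Section \ref{sec:concluding}. A standard reduction is recalled in the appendix.

\paragraph{Notation:} We write $\ex_{\F}(G)=e(G)-\rem_{\F}(G)$ for the largest number of edges in an $\F$-free spanning subgraph of $G$. The {\em link} of a vertex $u$ is the family of $(k-1)$-sets $\lambda$ for which $\{u\}\cup\lambda$ is an edge. A $k$-graph is {\em $\ell$-good} if all its subgraphs on at most $\ell$ vertices are good. If $\Gamma$ has edge weights, then $\omega(\Gamma')$ is the total weight of a subgraph $\Gamma'$. We let $\mathrm{opt}(\Gamma)$ and $\mathrm{opt}_\ell(\Gamma)$ be the largest weight of a good and of an $\ell$-good spanning subgraph, respectively.

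\section{Deriving Theorem \ref{thm:hard} from Theorem \ref{thm:extremal}}\label{sec:derive}

We need three tools. The first is a consequence of the PCP theorem, and is derived in the appendix.

\begin{lemma}\label{lem:cover}
There is $\kappa>0$ such that, given a system $\X$ of $n$ sets in which every element lies in at most six sets, it is NP-hard to distinguish between the following cases.
\begin{enumerate}
\item $\X$ has an exact cover.
\item For every set $A$, at least $\kappa n$ of the sets $C\in\X$ satisfy $|A\cap C|\neq 1$.
\end{enumerate}
\end{lemma}

The second is the theorem of Erd\H{o}s on complete multipartite hypergraphs. A {\em box of side $q$} in $[N]^r$ is a product of $r$ subsets of $[N]$, each of size $q$.

\begin{lemma}[\cite{E}]\label{lem:erdos}
For all $r,q\geq 1$ there is $\zeta>0$ such that every subset of $[N]^r$ containing no box of side $q$ has size $O_{r,q}(N^{r-\zeta})$.
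\end{lemma}

The third allows us to work with weights. Its proof is given in Section \ref{sec:weights}.

\begin{lemma}\label{lem:weights}
Fix integers $t,\ell$ and a real $0<\delta\leq1$. Suppose we are given a $k$-graph $\Gamma$ with at least one edge and with positive integer edge weights written in unary. Suppose we are also given a map $\chi:V(\Gamma)\to[t]$ which is injective on each edge, such that the weight of an edge $e$ depends only on $\chi(e)$. Then in polynomial time one can construct a $k$-graph $G$ and an integer $M$ with $e(G)=M\omega(\Gamma)\geq v(G)^{k-\delta}$ and
$$
M\cdot\mathrm{opt}(\Gamma)\leq\ex_{\F}(G)\leq M\cdot(\mathrm{opt}_\ell(\Gamma)+1).
$$
\end{lemma}

Fix a switch as in Theorem \ref{thm:extremal}. Item 2, applied to a system with one set, shows that extremal trimmings exist. Let $\mu_r$ be their weight in a cell with $r$ variables, and let $\omega^*$ be an integer upper bound on the total weight of the optional edges of any cell.

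We put weights on the edges of $\Sigma_C[L]$ as follows. An optional edge with $i\in\{1,2\}$ vertices outside $Q$ has $L^i$ copies. Each of them receives $L^{2-i}$ times the weight of the original edge. By Definition \ref{def:switch}, none of these copies is a background edge. All other edges of $\Sigma_C[L]$ are called {\em heavy}, and receive weight
$$
D:=L^2(\omega^*+1).
$$
Let $\Phi_r$ be the total weight of the heavy edges when $|C|=r$.

A {\em transversal} is a map $\tau:W(\Sigma_C)\to[L]$. It selects one copy of each edge of $\Sigma_C$, by replacing $x$ with $(x,\tau(x))$. For $\Gamma'\subseteq\Sigma_C[L]$, let $\Gamma'_\tau\subseteq \Sigma_C$ consist of the edges whose selected copy lies in $\Gamma'$. The next lemma is a stability version of Item 1 of Theorem \ref{thm:extremal}.

\begin{lemma}\label{lem:stability}
For every $\varepsilon>0$ there is $L$ such that for $r=|C|\in\{2,3\}$, every good subgraph $\Gamma'$ of $\Sigma_C[L]$ satisfies
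$$
\omega(\Gamma')\leq\Phi_r+L^2\big(\mu_r+\varepsilon-\pi\big),
$$
where $\pi$ is the probability, over a uniformly random transversal $\tau$, that the number of variables which are on in $\Gamma'_\tau$ is not $1$.
\end{lemma}

\begin{proof}
If $\Gamma'$ misses a heavy edge, then $\omega(\Gamma')\leq\Phi_r-D+L^2\omega^*=\Phi_r-L^2$, and we are done. So suppose that it contains all heavy edges. Then every $\Gamma'_\tau$ is a trimming, and $\omega(\Gamma')=\Phi_r+L^2\,\mathbb{E}[\omega(\Gamma'_\tau)]$.

Let $P$ be an unsafe trimming, and choose $q=q(P)$ so that $P[q]$ is not good. The transversals with $\Gamma'_\tau=P$ contain no box of side $q$. Indeed, such a box, together with the background edges, would give a copy of $P[q]$ in $\Gamma'$. By Lemma \ref{lem:erdos}, the probability that $\Gamma'_\tau=P$ tends to $0$ as $L\to\infty$, uniformly in $\Gamma'$. There are finitely many trimmings, so for large $L$ the probability that $\Gamma'_\tau$ is unsafe is at most $\varepsilon/(\omega^*+1)$.

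A safe trimming has weight at most $\mu_r$. If the number of variables that are on is not $1$, then its weight is at most $\mu_r-1$, by Item 1 of Theorem \ref{thm:extremal} and integrality. An unsafe trimming has weight at most $\omega^*$, which exceeds either of these bounds by at most $\omega^*+1$. Hence $\mathbb{E}[\omega(\Gamma'_\tau)]\leq\mu_r-\pi+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We may assume that $\delta\leq 1$. Take $L$ from Lemma \ref{lem:stability} with $\varepsilon=\kappa/2$, and let $\ell$ be the number of vertices of $\Sigma_C[L]$ for $|C|=3$. Given a system $\X$ as in Lemma \ref{lem:cover}, where we may assume that $n\geq 6/\kappa$, define
$$
\Gamma=\bigcup_{C\in\X}\Sigma_C[L],\qquad \Omega=\sum_{C\in\X}\big(\Phi_{|C|}+L^2\mu_{|C|}\big).
$$
The weight of an edge of $\Gamma$ is the sum of its weights in the $k$-graphs $\Sigma_C[L]$ which contain it. Thus $\omega(\Gamma)\leq\beta n$ for a constant $\beta$ that depends only on $\F$.

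Suppose first that $\X$ has an exact cover, and let $P$ be the safe pattern given by Item 2 of Theorem \ref{thm:extremal}. Then $P[L]$ is good, and so is $P[L]\cap\Gamma$. The latter meets each $\Sigma_C[L]$ in $(P\cap\Sigma_C)[L]$, which has weight $\Phi_{|C|}+L^2\mu_{|C|}$ there. Hence
\begin{equation}\label{eq:yes}
\mathrm{opt}(\Gamma)\geq\Omega.
\end{equation}

Suppose now that the second case of Lemma \ref{lem:cover} holds, and let $\Gamma'\subseteq\Gamma$ be $\ell$-good. Then $\Gamma'\cap\Sigma_C[L]$ is good for every $C\in\X$. Choose $\tau(x)\in[L]$ uniformly and independently for all variables $x$ and all $x\in W(J)$. This gives a uniformly random transversal of each cell. Whether a variable $x$ is on depends only on edges that are common to all cells containing $x$, so there is a well-defined set $A$ of variables that are on. For every $\tau$, at least $\kappa n$ sets $C$ have $|A\cap C|\neq1$. Summing Lemma \ref{lem:stability} over all cells gives
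\begin{equation}\label{eq:no}
\mathrm{opt}_\ell(\Gamma)\leq\Omega+L^2(\varepsilon-\kappa)n\leq\Omega-\kappa n/2.
\end{equation}

It remains to check that Lemma \ref{lem:weights} applies. A variable shares a set with at most $12$ others, so we can greedily color the variables with $13$ colors in such a way that the elements of each set get distinct colors. The {\em type} of a variable consists of its color and the numbers of sets of size $2$ and of size $3$ which contain it. Let $\chi$ be the identity on $V(J[L])$, and let $\chi(x,i)=(\mathrm{type}(x),i)$ for each variable $x$. This map takes a bounded number of values and is injective on every edge. Moreover, $\chi(e)$ determines the weight of $e$:
\begin{itemize}
\item An edge that meets no copy of a variable is the only edge with its image.
\item An edge that meets copies of exactly one variable $x$ belongs to $\Sigma_C[L]$ precisely for the sets $C\ni x$. Its weight is determined by its image, which records the type of $x$.
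\item An edge that meets copies of two variables belongs to a single $\Sigma_C[L]$. Its weight is $2$ if it is a $g$-edge, and $D$ otherwise.
\end{itemize}

Let $G$ and $M$ be given by Lemma \ref{lem:weights}. By \eqref{eq:yes} and \eqref{eq:no}, we have $\ex_{\F}(G)\geq M\Omega$ in the first case, and
$$
\ex_{\F}(G)\leq M(\Omega-\kappa n/2+1)\leq M(\Omega-\kappa n/3)
$$
in the second. Since $e(G)\leq M\beta n$, an approximation of $\rem_{\F}(G)$ within $c\cdot e(G)$ distinguishes the two cases when $c=\kappa/(7\beta)$.
\end{proof}

\section{Proof of Theorem \ref{thm:extremal}}\label{sec:extremal}

We start with a closure property of safe patterns, which implies in particular that subgraphs of safe patterns are safe.

\begin{lemma}\label{lem:closed}
Let $P,P'$ be patterns, and let $\varphi:P\to P'$ be a homomorphism which fixes $Q$ pointwise and maps $W(P)$ into $W(P')$. If $P'$ is safe, then so is $P$.
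\end{lemma}

\begin{proof}
Fix $L$, and choose $L'$ and an injection $\iota:W(P)\times[L]\to[L']$. Send $(x,i)$ to $(\varphi(x),\iota(x,i))$ and fix $Q$. This map sends copies of edges of $P$ to copies of edges of $P'$. Being injective, it also sends background edges to background edges. So $P[L]$ embeds in the good $k$-graph $P'[L']$.
\end{proof}

The next lemma chooses the frame. We pass from a good clique to a larger one in small steps, and look at a step where goodness is lost.

\begin{lemma}\label{lem:frame}
There are a frame $(Q,\B)$, a $(k-2)$-set $g\subseteq Q$ with $g\notin\B$, and a pattern $P$ with $W(P)=\{u,y\}$, such that $P$ contains the $g$-edge $uy$, and $P$ is safe with respect to $(Q,\B)$ but not with respect to $(Q,\B\cup\{g\})$.
\end{lemma}

\begin{proof}
A single edge is good, since no member of $\F$ is $k$-partite. A large complete $k$-graph is not good, since $\F$ is nonempty. So there is a largest $m\geq k$ for which the complete $k$-graph $K$ on vertices $u_1,\dots,u_m$ is good.

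For $0\leq j\leq k-1$, let $G_j$ be obtained from $K$ by adding a vertex $y$ and all $k$-subsets of $V(K)\cup\{y\}$ which contain $\{y,u_1,\dots,u_j\}$. In $G_{k-1}$ there is only one new edge, and mapping $y$ to $u_k$ shows that $G_{k-1}$ is good. On the other hand, $G_0$ is complete on $m+1$ vertices and so is not good. Choose $1\leq j\leq k-1$ such that $G_j$ is good and $G_{j-1}$ is not. Put $P=G_j$, $u=u_j$, $Q=V(K)\setminus\{u\}$, and
$$
\mathcal{C}=\{h\subseteq Q:\ |h|=k-2,\ \{u_1,\dots,u_{j-1}\}\subseteq h\}.
$$
Then $\{u,y\}\cup h$ is an edge of $P$ for every $h\in\mathcal{C}$.

With respect to $(Q,\emptyset)$, every $P[L]$ has a homomorphism to $P$, so $P$ is safe. We claim that with respect to $(Q,\mathcal{C})$, the $k$-graph $P[2]$ contains $G_{j-1}$. Fix $Q$, and send $u$ to $(u,1)$ and $y$ to $(u,2)$. The edges of $K$ are clearly preserved. An edge of $G_{j-1}$ which contains $y$ but not $u$ is sent to a copy of an edge of $K$. An edge which contains both has the form $\{u,y\}\cup h$ with $h\in\mathcal{C}$, and is sent to a background edge. This proves the claim, so $P$ is not safe with respect to $(Q,\mathcal{C})$.

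Now add the members of $\mathcal{C}$ one at a time. Let $g$ be the first one that makes $P$ unsafe, and let $\B$ consist of those added before it.
\end{proof}

For the rest of the section, $(Q,\B)$ and $g$ are as in Lemma \ref{lem:frame}, and safety refers to this frame. For a pattern $H$ and $u\in W(H)$, let $H^{u}$ be obtained from $H$ by adding a new vertex $u'$ with the same link as $u$, and then adding the $g$-edge $uu'$.

\begin{lemma}\label{lem:critical}
There are a safe pattern $H$ and a vertex $u\in W(H)$, such that $u$ lies in a $g$-edge of $H$ and $H^u$ is not safe.
\end{lemma}

\begin{proof}
Let $P$ be the pattern from Lemma \ref{lem:frame}. For $a,b\geq1$, define $P(a,b)$ by replacing $u$ with $a$ copies and $y$ with $b$ copies, taking all copies of the edges of $P$, and adding a $g$-edge between any two copies of the same vertex. Since $P$ contains the $g$-edge $uy$, every two vertices of $W(P(a,b))$ span a $g$-edge. It follows that $P(L,L)[1]$, taken with respect to $(Q,\B)$, is the same as $P[L]$ taken with respect to $(Q,\B\cup\{g\})$. Hence $P(L,L)$ is unsafe for some $L$, while $P(1,1)=P$ is safe.

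Choose an unsafe $P(a,b)$ with $a+b$ minimal. The statement of Lemma \ref{lem:frame} is symmetric in $u$ and $y$, so we may assume that $a\geq2$. Then $H=P(a-1,b)$ is safe. Any copy of $u$ in $H$ lies in a $g$-edge, and applying the above operation to it yields $P(a,b)$.
\end{proof}

We can now construct the switch.

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Take $H$ and $u$ from Lemma \ref{lem:critical}. Let $uv$ be a $g$-edge of $H$, and let $\Lambda$ be the link of $u$ in $H$. For $S\subseteq\Lambda$, an {\em $S$-vertex} is a new vertex $z$ together with the edges $\{z\}\cup\lambda$, $\lambda\in S$, and the $g$-edge $zu$. Adding an $\emptyset$-vertex to $H$ gives a safe pattern, by Lemma \ref{lem:closed} applied to the map which sends it to $v$. Adding a $\Lambda$-vertex gives $H^u$, which is unsafe. Fix an inclusion-maximal $S\subseteq\Lambda$ such that adding an $S$-vertex to $H$ gives a safe pattern. Then $d:=|\Lambda\setminus S|\geq1$.

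For $s\geq0$, let $H_s$ be obtained from $H$ by adding $S$-vertices $z_1,\dots,z_s$ and joining every two of them by a $g$-edge. We know that $H_1$ is safe. There are two possibilities, which we record in a parameter $\xi$.
\begin{itemize}
\item If every $H_s$ is safe, put $\xi=1$, $J=H$ and $Z=\emptyset$.
\item Otherwise, let $s\geq1$ be the largest index for which $H_s$ is safe. Put $\xi=0$, $J=H_{s-1}$ and $Z=\{z_1,\dots,z_{s-1}\}$.
\end{itemize}
Let $\lambda_0=\{u\}\cup g$, and define
$$
\Lfix=S\cup\big\{\{z\}\cup g:\ z\in Z\big\},\qquad \Lon=\Lambda\setminus S,\qquad \Lopt=\Lon\cup\{\lambda_0\}.
$$
For $r\in\{2,3\}$, let $a_r=4-2r$ if $\xi=0$, and $a_r=1$ if $\xi=1$. The weights are
$$
\omega_r(\lambda)=20\quad(\lambda\in\Lon),\qquad \omega_r(\lambda_0)=20d-a_r.
$$

These data form a switch. The only condition that needs comment is that no $\lambda\in\Lopt$ has the form $\{w\}\cup h$ with $w\notin Q$ and $h\in\B$. For $\lambda_0$ this holds because $g\notin\B$. If $\lambda\in\Lambda$ has this form, then all copies of the edge $\{z\}\cup\lambda$ are background edges. Adding this edge thus has no effect on safety, and $\lambda\in S$ by maximality.

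Say that a variable $x$ is {\em off} in a trimming if the trimming contains the $g$-edge $xu$, that is, the edge $\{x\}\cup\lambda_0$. Every safe trimming has the following properties.
\begin{enumerate}
\item[(a)] {\em If $x$ is off, then none of the edges $\{x\}\cup\lambda$ with $\lambda\in\Lon$ is present.} Otherwise the trimming contains $H$ together with an $(S\cup\{\lambda\})$-vertex, contrary to the maximality of $S$.
\item[(b)] {\em Two variables that are on do not span a $g$-edge.} The link of each of them contains $\Lambda$, so together with $H-u$ they would form a copy of $H^u$.
\item[(c)] {\em If $\xi=0$, then two variables that are off do not span a $g$-edge.} Each of them is an $S$-vertex joined by $g$-edges to all of $Z$, so together with $J$ they would form a copy of $H_{s+1}$.
\end{enumerate}
In particular, no variable is both on and off.

Consider a safe trimming of a cell with $r$ variables. Suppose first that each variable is either on or off, and that exactly $j$ are on. By (a), (b) and (c), the weight is at most $r(20d-a_r)+f_r(j)$, where
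$$
f_r(j)=a_rj+2j(r-j)+2\xi\binom{r-j}{2}.
$$
The values of $f_r$ are as follows.
$$
\begin{array}{c|cccc}
 & j=0 & j=1 & j=2 & j=3\\ \hline
\xi=0,\ r=2 & 0 & 2 & 0 & \\
\xi=0,\ r=3 & 0 & 2 & 0 & -6\\
\xi=1,\ r=2 & 2 & 3 & 2 & \\
\xi=1,\ r=3 & 6 & 7 & 6 & 3
\end{array}
$$
In each row the maximum is attained only at $j=1$. Put $\mu_r=r(20d-a_r)+f_r(1)$, and note that $\mu_r\geq20rd-1$.

Suppose next that some variable $x$ is neither on nor off. Then the edges $\{x\}\cup\lambda$ with $\lambda\in\Lopt$ contribute at most $20d-20$ to the weight. By (a), the corresponding contribution of each other variable is at most $20d+2$. The $g$-edges between variables contribute at most $6$. So the weight is at most $20rd-10<\mu_r$. We have shown that a safe trimming has weight at most $\mu_r$, with equality only if exactly one variable is on.

Now let $A$ be an exact cover of a system $\X$. Define a subgraph $P$ of $\bigcup_{C\in\X}\Sigma_C$ by keeping all fixed edges and the following optional ones:
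\begin{itemize}
\item the edges $\{x\}\cup\lambda$ with $x\in A$ and $\lambda\in\Lon$;
\item the $g$-edges $xu$ with $x\notin A$;
\item the $g$-edges $xy$ between variables of a cell with $x\in A$ and $y\notin A$, and if $\xi=1$, also those with $x,y\notin A$.
\end{itemize}
In each cell with $r$ variables, $P$ induces a trimming of weight exactly $\mu_r$.

To see that $P$ is safe, fix $J$ and map all variables in $A$ to $u$. If $\xi=0$, map all other variables to $z_s\in V(H_s)$. If $\xi=1$, map them to distinct vertices $z_i$ of $H_N$ for a large enough $N$. The vertex $u$ has $\Lambda$ in its link and spans a $g$-edge with every $z_i$. Each $z_i$ has $S$ in its link and spans a $g$-edge with every other $z_{i'}$. So in both cases we have a homomorphism to a safe pattern, and $P$ is safe by Lemma \ref{lem:closed}.

Applying this to a system with a single set shows that the bound $\mu_r$ is attained. The extremal trimmings are therefore exactly the safe trimmings of weight $\mu_r$, and both items follow.
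\end{proof}

\section{Removing the Weights}\label{sec:weights}

In this section we prove Lemma \ref{lem:weights}. Each edge of $\Gamma$ is replaced by a bundle of edges whose size is proportional to its weight. The bundles are chosen so that one can sample a copy of $\Gamma$ which uses a uniformly random edge from every bundle.

\begin{proof}[Proof of Lemma \ref{lem:weights}]
Let $q$ be the largest weight, and let $I=\{\chi(e):e\in E(\Gamma)\}$, a family of $k$-subsets of $[t]$. For $f\in I$, let $\omega_f$ be the common weight of the edges with image $f$. Put $Y=\mathbb{Z}_q^{I}$, and observe that $|Y|\leq q^{\binom tk}$ is polynomial in the input size. Let $N$ be an integer to be chosen later.

The vertex set of $G$ is $V(\Gamma)\times Y\times[N]$. For each edge $e\in E(\Gamma)$, with $f=\chi(e)$, we declare $\{(v,p_v,z_v):v\in e\}$ to be an edge of $G$ whenever
\begin{equation}\label{eq:bundle}
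\sum_{v\in e}p_v(f)\in\{0,1,\dots,\omega_f-1\}\subseteq\mathbb{Z}_q.
\end{equation}
These edges form the {\em bundle} of $e$. It has $M\omega_f$ edges, where $M=(|Y|N)^k/q$. Thus $e(G)=M\omega(\Gamma)$, and $e(G)\geq M\geq v(G)^{k-\delta}$ as soon as $N^\delta\geq q\cdot v(\Gamma)^k$.

If $\Gamma'\subseteq\Gamma$ is good, then the union of the bundles of its edges has a homomorphism to $\Gamma'$, and so is $\F$-free. This gives the lower bound on $\ex_{\F}(G)$.

For the upper bound, let $G'$ be an $\F$-free spanning subgraph of $G$. We choose $p_1,\dots,p_t\in Y$ at random, one coordinate at a time. Independently for each $f\in I$, the vector $(p_i(f))_{i\in[t]}$ is uniform subject to $\sum_{i\in f}p_i(f)\in\{0,\dots,\omega_f-1\}$. We also choose $z_v\in[N]$ uniformly and independently for each $v\in V(\Gamma)$. Call $(v,p_{\chi(v)},z_v)$ the {\em representative} of $v$, and let $\Gamma'$ consist of those edges of $\Gamma$ whose representatives form an edge of $G'$.

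Fix an edge $e$ with image $f$. Every other $f'\in I$ has an element outside $f$, so the entries $(p_i(f'))_{i\in f}$ are uniform and independent. The representatives of $e$ are therefore uniformly distributed subject only to \eqref{eq:bundle}. In other words, they form a uniformly random edge of the bundle of $e$. Hence
\begin{equation}\label{eq:expectation}
\mathbb{E}[\omega(\Gamma')]=e(G')/M.
\end{equation}

Let $H$ be one of the finitely many $k$-graphs on at most $\ell$ vertices which are not good, and fix $F\in\F$ with a homomorphism to $H$. Regard the labeled copies of $H$ in $G'$ as a subset of $V(G)^{v(H)}$. This subset contains no box of side $v(F)$. Indeed, the factors of such a box would be pairwise disjoint, and would span a blow-up of $H$ containing $F$. By Lemma \ref{lem:erdos}, there are $O(v(G)^{v(H)-\zeta})$ labeled copies of $H$ in $G'$, where $\zeta>0$ can be chosen to depend only on $\F$ and $\ell$. Each of them consists entirely of representatives with probability at most $N^{-v(H)}$. Summing over $H$, we get
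$$
\mathbb{P}[\Gamma'\text{ is not }\ell\text{-good}]=O\big((v(\Gamma)|Y|)^{\ell}N^{-\zeta}\big).
$$
Choose $N$, polynomial in the input size, so that this probability is at most $1/\omega(\Gamma)$ and $N^\delta\geq q\cdot v(\Gamma)^k$. Then $\mathbb{E}[\omega(\Gamma')]\leq\mathrm{opt}_\ell(\Gamma)+1$, and \eqref{eq:expectation} gives the required bound.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:concluding}

Our reduction uses only a finite amount of information about $\F$, namely the switch and a few constants. It therefore applies even when membership in $\F$ is undecidable. The proof gives no way of finding this information, as both safety and the value of $\xi$ are defined by infinitely many conditions. In particular, we have no bound on the constant $c$ of Theorem \ref{thm:hard} in terms of, say, the smallest member of $\F$.

We used the PCP theorem to absorb the error $\varepsilon$ in Lemma \ref{lem:stability}, which is incurred once for every cell. Making this error polynomially small would require $L$ to grow with the input, and then Lemma \ref{lem:weights} would no longer apply. It would be interesting to have a proof of Conjecture \ref{conj:AA} which starts from an ordinary NP-complete problem.

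The obvious analogue of Corollary \ref{cor:dichotomy} for directed graphs is false, unless $\mathrm{P}=\mathrm{NP}$. The directed $2$-cycle has no homomorphism to a single arc, yet its copies are pairwise arc-disjoint, so the deletion problem is trivial. One may ask which monotone properties of directed graphs, or of general relational structures, admit an efficient approximation with a polynomial saving in the error term.

Finally, Alon and Shikhelman \cite{AS} studied the problem of maximizing the number of copies of a fixed graph $T$, rather than the number of edges, in an $\F$-free subgraph; see also \cite{CHLMX,GLS3}. The same question makes sense for $k$-graphs with $k\geq 3$. If $T$ has an edge and no member of $\F$ has a homomorphism to $T$, is it NP-hard to approximate this maximum within $v(G)^{v(T)-\delta}$? Theorem \ref{thm:hard} answers this when $T$ is a single edge. For other $T$, an edge has no value unless it lies in a copy of $T$, so the weights of Section \ref{sec:extremal} can no longer be assigned freely.

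\appendix
\section{The reduction to exact cover}

We use the following form of the PCP theorem, due to Feige \cite{Feige}. Consider 3CNF formulas in which each clause has three distinct variables and each variable appears in exactly five clauses. There is $\kappa_0>0$ such that it is NP-hard to distinguish satisfiable formulas of this kind from those in which every assignment violates at least a $\kappa_0$-fraction of the clauses. The reduction below is a standard variant of Schaefer's reduction to 1-in-3-SAT \cite{S}.

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Take such a formula, with $m$ clauses. For each variable $x$, put the set $\{x,\bar x\}$ in $\X$. For each clause $a\vee b\vee c$, introduce four new elements $p_1,p_2,p_3,p_4$ and put in $\X$ the sets
$$
\{\bar a,p_1,p_2\},\qquad\{b,p_2,p_3\},\qquad\{\bar c,p_3,p_4\}.
$$
Any two sets share at most one element, every element lies in at most six sets, and $n=3m+3m/5\leq4m$.

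Given a satisfying assignment, put the true literals in $A$, and complete $A$ for each clause as follows. If $b$ is true, add $p_1$ when $a$ is true, and add $p_4$ when $c$ is true. If $b$ is false and $a$ is true, add $p_2$, and add $p_4$ when $c$ is true. If only $c$ is true, add $p_3$. The result is an exact cover.

Conversely, given any $A$, declare $x$ to be true if $x\in A$. Suppose that $A$ has exactly one element in each of the three sets of a clause $a\vee b\vee c$, and in each of the sets of its three variables. Then the clause is satisfied. For otherwise $\bar a,\bar c\in A$, so $p_2,p_3\notin A$, and $A$ misses $\{b,p_2,p_3\}$. Each set $C$ with $|A\cap C|\neq1$ is relevant to at most five clauses. So if every assignment violates at least $\kappa_0m$ clauses, then there are at least $\kappa_0m/5\geq\kappa_0n/20$ such sets. We may take $\kappa=\kappa_0/20$.
\end{proof}

\end{document}
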